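\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\begin{titlepage}

\vspace*{2.5cm}

\begin{center}
{\Large \bf All-Sky Bounds on Electron Lorentz Violation\\
From PeV $\gamma$-Rays and Cosmic-Ray Nuclei}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4ex}

\centerline{\bf Abstract}

\bigskip

Threshold tests with astrophysical $\gamma$-rays probe the electron dispersion
relation only along a few lines of sight. We extend them to the whole sky, using the
gyration of electrons in their sources and the emission of pairs in vacuum by
cosmic-ray nuclei. If PeV electrons in a pulsar wind nebula move in all directions,
and nuclei have conventional kinematics, then all nine electron $c^{\nu\mu}$
coefficients are bounded simultaneously at $1\times10^{-18}$ or better, and the four
boost coefficients at $3\times10^{-19}$ or better. The best previous coupled bounds
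covered five coefficients, at $7\times10^{-16}$. Without either premise, we bound those
five at $2\times10^{-17}$.

\end{titlepage}

\section{Introduction}

Lorentz symmetry is built into both the standard model and general relativity, and no
experiment has convincingly shown it to fail. A small failure could nevertheless be
one of the few observable traces of quantum gravity. Searches for one are usually
interpreted in the standard model extension (SME), an effective field theory in which
the known fields couple to constant background tensors~\cite{sme,tables}.

For fast electrons, the most important of these tensors is $c^{\nu\mu}$. Its nine
components give the electron a limiting speed that depends on direction and differs
from the speed of light. Where this speed is too high, electrons radiate in vacuum.
Where it is too low, photons decay into pairs and synchrotron spectra are cut
off~\cite{coleman,stecker1,jacobson}. Altschul showed that the absence of these effects
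in several sources confines $c^{\nu\mu}$ to a bounded region~\cite{altschul06}.

His most recent analysis~\cite{altschul21} set to zero four components which
trapped-ion experiments bound at the $10^{-20}$ level~\cite{sanner,dreissen}. For the
other five, it gave limits between $2\times10^{-17}$ and $7\times10^{-16}$. These are
coupled bounds, meaning that they hold when all five coefficients vary together. To our
knowledge, they are still the best of their kind. The ion clock limits on the three
anisotropic boost coefficients are comparable, at about $10^{-16}$~\cite{sanner}.

Much tighter results are known if isotropy is assumed. They come from the flares of the
Crab nebula~\cite{stecker2}, from the PeV photons recorded by the Large High Altitude
Air Shower Observatory (LHAASO)~\cite{li,lhaasoliv}, and from the development of air
showers~\cite{duenkel}. Such results leave open cancellations among the components of
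an anisotropic tensor. Those cancellations are hard to exclude with $\gamma$-rays
alone, because every known PeV source lies close to the Galactic plane.

In this paper, we supply the missing directions in two ways. First, an electron in a
nebula follows a curved path, and it must be stable along all of it. (Storage ring
tests make a related use of circulating beams~\cite{hohensee,altschul10}.) Second, a
cosmic-ray nucleus that outruns the electron's limiting speed radiates
electron-positron pairs. Gagnon and Moore used the stability of cosmic rays against
emitting other species to limit isotropic speed differences~\cite{gagnon}. Klinkhamer
and Risse used events from several directions to compare the speeds of nuclei and
photons~\cite{klinkhamer}. Here we compute the coherent pair emission rate for a
general electron $c^{\nu\mu}$. We then show that, together with the orbit condition,
four cosmic-ray events bound the entire tensor.

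Each of the two effects brings in a premise that was not needed in~\cite{altschul21},
so we give results with neither, with the first, and with both.
Section~\ref{sec-SME} derives the inequalities, section~\ref{sec-bounds} applies them to
the data, and section~\ref{sec-concl} discusses what limits the results.

\section{Ultrarelativistic Thresholds in the Minimal SME}
\label{sec-SME}

We use the same electron theory as~\cite{altschul21},
\begin{equation}
{\cal L}=\bar{\psi}\left[i(\gamma^{\mu}+c^{\nu\mu}\gamma_{\nu})D_{\mu}-m\right]\psi,
\end{equation}
with $c^{\nu\mu}$ symmetric and traceless, in coordinates that make the photon sector
conventional. As in that work, spin-dependent terms are dropped. Polarimetry and torsion
pendulum experiments justify this, except that the neglect of the isotropic coefficient
$d^{00}$ is an assumption. Components refer to the Sun-centered equatorial frame
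$(T,X,Y,Z)$~\cite{tables}, and we write $c_{-}=c_{XX}-c_{YY}$ and
$c_{Q}=c_{XX}+c_{YY}-2c_{ZZ}$.

To first order in $c^{\nu\mu}$, an electron or positron obeys
$(\eta_{\mu\nu}+2c_{\mu\nu})p^{\mu}p^{\nu}=m^{2}$. At a large momentum $p\hat{n}$, its
energy is
\begin{equation}
\label{eq-E}
E=p\,[1-C(\hat{n})]+\frac{m^{2}}{2p},\qquad
C(\hat{n})=c_{TT}+2c_{TJ}\hat{n}_{J}+c_{JK}\hat{n}_{J}\hat{n}_{K},
\end{equation}
and its speed is $1-C-m^{2}/2E^{2}$.

Three known inequalities follow for the direction $\hat{e}$ from a source to the
Earth~\cite{altschul06,altschul21}. The least energy of a pair with total momentum
$k\hat{e}$ is $k(1-C)+2m^{2}/k$, so a photon of energy $E_{\gamma}$ is stable only if
\begin{equation}
\label{eq-decay}
C(\hat{e})\leq 2m^{2}/E_{\gamma}^{2}.
\end{equation}
If the photon came from inverse Compton (IC) scattering, its parent electron had
$E>E_{\gamma}$ and was below the vacuum Cerenkov threshold, so
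\begin{equation}
\label{eq-IC}
C(\hat{e})\geq-m^{2}/2E_{\gamma}^{2}.
\end{equation}
Synchrotron emission by electrons with $(1-v^{2})^{-1/2}$ as large as $\gamma_{\max}$
requires
\begin{equation}
\label{eq-sync}
C(\hat{e})\leq 1/2\gamma_{\max}^{2}.
\end{equation}

The condition (\ref{eq-IC}) uses only the instant at which the electron points toward
us. Yet Cerenkov emission is far faster than gyration. Just above the threshold
$E_{\rm th}$, its rate is of order $\alpha m^{2}(E-E_{\rm th})^{2}/E^{3}$~\cite{hohensee}.
A 1 PeV electron that is one percent above threshold therefore radiates within about a
kilometer, while its gyroradius in the 112 $\mu$G field of the Crab nebula~\cite{crab}
is $3\times10^{11}$ km. It cannot turn through a forbidden direction and keep its
energy.

There is also time for it to turn. In the Crab, the orbital period at 1 PeV is 0.2 yr
and the synchrotron cooling time is 1 yr. In the 2.8 $\mu$G nebula of
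PSR J1849$-$0001~\cite{aquila}, the cooling time exceeds a hundred periods. An orbit
that passes through $\hat{e}$ in a field along $\hat{B}$ covers the circle
$(\hat{n}-\hat{e})\cdot\hat{B}=0$. Around a closed field line, such as those of the
toroidal field in a pulsar wind nebula, $\oint\hat{B}\,ds=0$. For any $\hat{n}$, the
quantity $(\hat{n}-\hat{e})\cdot\hat{B}$ must then vanish somewhere on the line. So if
the electrons we see are spread around one such line, their orbits cover every
direction, even without pitch angle scattering.

The PeV emission has not been spatially resolved, so we state the conclusion as a
premise. The {\em orbit premise} is that, in at least one of these two nebulae,
electrons of 1 PeV or more travel in every direction. It is weaker than the isotropy
normally assumed in modeling their spectra, and it gives
\begin{equation}
\label{eq-orbit}
C(\hat{n})\geq-\ell\quad\mbox{for all }\hat{n},\qquad
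\ell=\frac{m^{2}}{2\,(1\ {\rm PeV})^{2}}=1.31\times10^{-19}.
\end{equation}

We next need upper limits on $C$ away from the Galactic plane. Consider a nucleus of
charge $Ze$, with velocity $v\hat{e}$ and Lorentz factor $\gamma\gg1$. With
$v^{\mu}=(1,v\hat{e})$, the Fourier transform of its potential is
\begin{equation}
A^{\mu}=v^{\mu}\phi,\qquad\phi=\frac{2\pi Ze\,\delta(k\cdot v)}{Q^{2}},\qquad
Q^{2}=-k^{2}=k_{\perp}^{2}+\frac{\omega^{2}}{\gamma^{2}}.
\end{equation}
In ordinary electrodynamics, a weak field creates a pair with
probability~\cite{schwinger}
\begin{equation}
\label{eq-W}
W=\frac{\alpha}{3}\int\frac{d^{4}k}{(2\pi)^{4}}\,R(s)
\left(-\frac{1}{2}F_{\mu\nu}^{*}F^{\mu\nu}\right),\quad
R(s)=\left(1+\frac{2m^{2}}{s}\right)\sqrt{1-\frac{4m^{2}}{s}},
\end{equation}
where $s=k^{2}$ and the integral runs over $s>4m^{2}$. A linear change of coordinates
turns our electron action into the ordinary one. Hence (\ref{eq-W}) still holds, up to
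a factor $1+O(c)$, if every contraction is made with the product
$\langle a,b\rangle=a\cdot b+2c_{\mu\nu}a^{\mu}b^{\nu}$.

Let $C=C(\hat{e})$ and $\rho=2\gamma^{2}C$. Dropping terms of relative order
$\gamma|c^{\nu\mu}|$, which earlier bounds make negligible, we have
\begin{equation}
s=\langle k,k\rangle=(\rho-1)\frac{\omega^{2}}{\gamma^{2}}-k_{\perp}^{2},\qquad
\langle k,v\rangle=\frac{\rho\,\omega}{\gamma^{2}},\qquad
\langle v,v\rangle=\frac{1+\rho}{\gamma^{2}}.
\end{equation}
Pairs can thus be made when $\rho>1$. The field invariant in (\ref{eq-W}) becomes
\begin{equation}
|\phi|^{2}\left[\langle k,v\rangle^{2}-\langle k,k\rangle\langle v,v\rangle\right]
=|\phi|^{2}\,\frac{Q^{2}+\rho k_{\perp}^{2}}{\gamma^{2}}.
\end{equation}
One factor of $2\pi\delta(k\cdot v)$ in $|\phi|^{2}$ gives the elapsed time, and the other
fixes the longitudinal momentum. Adding the two signs of $\omega$ and weighting each pair
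by its energy, we find
\begin{equation}
\label{eq-loss}
-\frac{dE}{dt}=\frac{Z^{2}\alpha^{2}}{3\pi\gamma^{2}}\int\omega\,d\omega\,dk_{\perp}^{2}\,
R(s)\,\frac{Q^{2}+\rho k_{\perp}^{2}}{Q^{4}}.
\end{equation}

The integrand is positive, so a lower limit follows from any region in which the
nucleus acts as a classical point charge. Suppose that $\rho\geq1.1$, and keep only
$10\ {\rm MeV}<\omega/\gamma<20\ {\rm MeV}$ and $k_{\perp}^{2}<0.05\,\omega^{2}/\gamma^{2}$.
There $s>5\ {\rm MeV}^{2}$ and $R>0.98$. Recoil is small, and the squared form factor
exceeds 0.94 even for iron. The last factor in (\ref{eq-loss}) is at least $1/Q^{2}$, so
the $k_{\perp}^{2}$ integral exceeds $(0.98)(0.94)(0.05/1.05)>0.04$. The $\omega$ integral
is $150\gamma^{2}\ {\rm MeV}^{2}$. Therefore
\begin{equation}
-\frac{dE}{dt}>\frac{2Z^{2}\alpha^{2}}{\pi}\ {\rm MeV}^{2}
=1.7\times10^{14}\,Z^{2}\ {\rm eV/m}.
\end{equation}
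Over the last astronomical unit of its path, which is effectively straight, such a
nucleus would lose more than $10^{25}$ eV. Every nucleus that reaches us must therefore
have $\rho<1.1$.

Air shower detectors measure the energy $E_{N}$ rather than $\gamma$. The {\em nuclear
premise} is that the primaries are nuclei no heavier than $^{56}$Fe, whose mass is
$M=52.1$ GeV, and that they have the conventional relation between energy and speed.
Then $\gamma\geq E_{N}/M$, and
\begin{equation}
\label{eq-CR}
C(\hat{e})\leq0.55\,M^{2}/E_{N}^{2}.
\end{equation}

Finally, we put the infinitely many conditions (\ref{eq-orbit}) into a usable form. They
say that the quadratic form $f(x)=c_{\mu\nu}x^{\mu}x^{\nu}+\ell(x^{0})^{2}$ is nonnegative
on the light cone. It follows that $f(x)+t\,x^{2}$ is nonnegative for all $x$, for some
real $t$. This is a version of Finsler's lemma~\cite{finsler}, and the proof is short.
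Take any $x$ and $y$ with $x^{2}=1$ and $y^{2}=-1$. The vector $x+\xi y$ is null for two
values $\xi_{+}>0>\xi_{-}$, with $\xi_{+}\xi_{-}=-1$. Thus
\begin{equation}
0\leq\xi_{+}f(x+\xi_{-}y)-\xi_{-}f(x+\xi_{+}y)=(\xi_{+}-\xi_{-})\,[f(x)+f(y)].
\end{equation}
So $\sup[-f(x)]\leq\inf f(y)$, and any $t$ between these two numbers works.

A positive semidefinite matrix is a matrix of Euclidean dot products. There are
therefore vectors $g_{T}$, $g_{X}$, $g_{Y}$, $g_{Z}$ in an auxiliary Euclidean space with
\begin{equation}
\label{eq-gram}
c_{TT}+\ell+t=|g_{T}|^{2},\qquad c_{TJ}=g_{T}\cdot g_{J},\qquad
c_{JK}-t\,\delta_{JK}=g_{J}\cdot g_{K}.
\end{equation}
Eliminating $t$, and using the trace condition $c_{JJ}=c_{TT}$, gives
\begin{gather}
c_{-}=|g_{X}|^{2}-|g_{Y}|^{2},\qquad c_{Q}=|g_{X}|^{2}+|g_{Y}|^{2}-2|g_{Z}|^{2},
\label{eq-cQ}\\
4c_{TT}+3\ell=3|g_{T}|^{2}+|g_{X}|^{2}+|g_{Y}|^{2}+|g_{Z}|^{2}.
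\label{eq-cTT}
\end{gather}
Moreover, $C(\hat{n})+\ell=|g_{T}+\hat{n}_{J}g_{J}|^{2}$. Each upper limit
$C(\hat{e}_{i})\leq u_{i}$ now bounds the length of a vector:
\begin{equation}
\label{eq-h}
h_{i}=g_{T}+\hat{e}_{iJ}\,g_{J},\qquad|h_{i}|^{2}\leq a_{i}=u_{i}+\ell.
\end{equation}
If the tips of four vectors $\hat{e}_{i}$ are not coplanar, these equations can be solved
for the $g_{\mu}$. Four one-sided limits then bound all nine coefficients on both sides.

\section{Empirical Bounds on the Electron Coefficients}
\label{sec-bounds}

Throughout this section, $C$, $\ell$, $a_{i}$, and the components of $c^{\nu\mu}$ are in
units of $10^{-19}$ unless a power of ten is shown. Table~\ref{table-sources} lists the
inputs, which are six LHAASO sources and four cosmic-ray events.

\begin{table}
\begin{center}
\footnotesize
\begin{tabular}{|r|l|r|r|r|c|c|c|c|}
\hline
& & & & & \multicolumn{2}{c|}{Energy} & \multicolumn{2}{c|}{Limits on $C_{i}$} \\
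$i$ & Source or event & $\hat{e}_{X}$ & $\hat{e}_{Y}$ & $\hat{e}_{Z}$ &
Reported & Used & Lower & Upper \\
\hline
1 & Crab nebula~\cite{crab} & $-0.103$ & $-0.921$ & $-0.375$ & 1.12 & 1.0 & $-1.31$ & 0.56 \\
2 & J1849$-$0001~\cite{aquila} & $-0.212$ & 0.977 & 0.000 & 2 & 1.5 & $-0.59$ & 2.33 \\
3 & Cygnus X-3~\cite{cygnus} & $-0.466$ & 0.594 & $-0.656$ & 3.73 & 3.0 & - & 0.59 \\
4 & J0216$+$4239~\cite{peanut} & $-0.609$ & $-0.412$ & $-0.677$ & $>0.4$ & 0.4 & $-8.2$ & 32.7 \\
5 & CTA 1~\cite{cta} & $-0.291$ & $-0.009$ & $-0.957$ & 0.3 & 0.22 & $-27$ & 108 \\
6 & V4641 Sgr~\cite{v4641} & $-0.076$ & 0.900 & 0.429 & 0.8 & 0.6 & - & 14.6 \\
\hline
7 & Amaterasu~\cite{ta} & 0.234 & 0.932 & $-0.277$ & 244 & 150 & - & 0.67 \\
8 & Fly's Eye~\cite{flyseye} & $-0.056$ & $-0.667$ & $-0.743$ & 320 & 225 & - & 0.30 \\
9 & PAO191110~\cite{auger23} & 0.387 & $-0.479$ & 0.788 & 166 & 135 & - & 0.82 \\
10 & Auger 2008-018~\cite{auger15} & $-0.927$ & 0.120 & 0.355 & 112 & 90 & - & 1.85 \\
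\hline
\end{tabular}
\caption{\label{table-sources}
Directions of travel, energies, and limits on $C_{i}=C(\hat{e}_{i})$ in units of $10^{-19}$.
Energies are in PeV for rows 1--6 and in EeV for rows 7--10. The last event is labeled by
its year and day. Lower limits come from (\ref{eq-IC}), and upper limits from
(\ref{eq-decay}) or (\ref{eq-CR}). The exception is the Crab upper limit, which is
(\ref{eq-sync}) with $\gamma_{\max}=3\times10^{9}$, as in~\cite{altschul21}.}
\end{center}
\end{table}

We have lowered the energy of each single event by at least its quoted uncertainty,
including the energy scale uncertainty for the cosmic rays. The value used for the
Amaterasu event is also below its energy on the Auger scale~\cite{unger}. Spectral
endpoints (rows 2, 5, and 6) have been lowered by about a quarter. Row 4 is the knot of
the ``Peanut'' source that coincides with a pulsar, from which five photons above 0.4 PeV
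were seen.

Lower limits are taken only from the four sources associated with pulsars, for which
LHAASO favors an IC origin. As in any bound based on (\ref{eq-IC}), this attribution is an
input. Hadronic contributions have not been excluded at the top of these
spectra~\cite{crab,peanut,shi}.

Analysis I uses only (\ref{eq-decay}--\ref{eq-sync}), so it needs neither new premise.
Following~\cite{altschul21}, we set $c_{-}=c_{XY}=c_{XZ}=c_{YZ}=0$, which leaves
\begin{equation}
\label{eq-five}
C(\hat{n})=\frac{4}{3}c_{TT}+2c_{TJ}\hat{n}_{J}
-\frac{1}{2}c_{Q}\left(\hat{n}_{Z}^{2}-\frac{1}{3}\right).
\end{equation}
(The last $\frac{1}{3}$ is printed with a plus sign in~\cite{altschul21}. The minus sign
follows from $c_{XX}=c_{YY}=\frac{1}{3}c_{TT}+\frac{1}{6}c_{Q}$ and
$c_{ZZ}=\frac{1}{3}c_{TT}-\frac{1}{3}c_{Q}$. Among the coupled bounds, it can affect only the
one on $c_{TT}$.)

Solving (\ref{eq-five}) in the first five directions expresses each coefficient as a
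weighted sum of the $C_{i}$. The sixth direction supplies a sum that vanishes identically.
The weights are in table~\ref{table-weights}, and they can be checked by substitution. To
bound a coefficient, we add $\mu$ times the vanishing sum to its row. We then replace each
$C_{i}$ by its upper or lower limit, according to the sign of its weight. With the listed
values of $\mu$, only upper limits on $C_{3}$ and $C_{6}$ are ever needed. For example,
\begin{equation}
c_{Q}\leq3.859(0.56)+4.231(0.59)+9.926(0.59)+4.232(8.2)+5.322(27)<190.
\end{equation}
All ten results appear in table~\ref{table-bounds}.

\begin{table}
\begin{center}
\small
\begin{tabular}{|c|rrrrrr|r|r|}
\hline
Sum & $C_{1}$ & $C_{2}$ & $C_{3}$ & $C_{4}$ & $C_{5}$ & $C_{6}$ &
$\mu$ (lower) & $\mu$ (upper) \\
\hline
$c_{TT}$ & $-0.060$ & 1.168 & $-1.666$ & 0.485 & 0.822 & 0 & 0 & 0.665 \\
$c_{TX}$ & 0.778 & $-0.216$ & 0.550 & $-1.468$ & 0.357 & 0 & $-0.169$ & 0.289 \\
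$c_{TY}$ & $-0.119$ & 0.028 & 0.409 & $-0.289$ & $-0.029$ & 0 & $-0.126$ & 0 \\
$c_{TZ}$ & $-0.864$ & 1.523 & $-2.842$ & 1.431 & 0.752 & 0 & 0 & 0.871 \\
$c_{Q}$ & 3.859 & $-4.231$ & 9.926 & $-4.232$ & $-5.322$ & 0 & $-4.305$ & 0 \\
\hline
0 & 0.867 & $-2.633$ & 3.265 & $-1.262$ & $-1.236$ & 1 & & \\
\hline
\end{tabular}
\caption{\label{table-weights}
Weights for analysis I, and the multiples $\mu$ of the last row used for each lower and
upper bound.}
\end{center}
\end{table}

Analysis II adds the orbit premise to the same five-parameter model. It assumes nothing
about nuclei. By (\ref{eq-gram}), the vectors $g_{X}$, $g_{Y}$, and $g_{Z}$ are now
orthogonal, with $|g_{X}|=|g_{Y}|$. The triangle inequality for $h_{i}-h_{j}$ gives
\begin{equation}
\left(\Delta_{X}^{2}+\Delta_{Y}^{2}\right)|g_{X}|^{2}+\Delta_{Z}^{2}|g_{Z}|^{2}
\leq\left(\sqrt{a_{i}}+\sqrt{a_{j}}\right)^{2},\qquad
\vec{\Delta}=\hat{e}_{i}-\hat{e}_{j}.
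\end{equation}
Two generic sources therefore suffice, where the line-of-sight method needs five. We use
three, with $a_{1}=1.87$, $a_{2}=3.64$, and $a_{3}=1.90$. Sources 1 and 2 give
$|g_{X}|^{2}\leq2.97$, and sources 2 and 3 give $|g_{Z}|^{2}\leq25.1$. By (\ref{eq-cQ}),
$-51<c_{Q}<6.0$.

Taking the dot product of $h_{i}$ with $g_{J}$ gives, with no sum on $J$,
\begin{equation}
\label{eq-dipole}
\left|\,c_{TJ}+\hat{e}_{iJ}|g_{J}|^{2}\right|\leq\sqrt{a_{i}}\,|g_{J}|.
\end{equation}
Extremizing over $|g_{J}|$ shows that $a_{i}/4\hat{e}_{iJ}$ is an upper bound on $c_{TJ}$ when
$\hat{e}_{iJ}>0$, and a lower bound when $\hat{e}_{iJ}<0$. Source 3 then yields $c_{TX}>-1.1$,
$c_{TY}<0.80$, and $c_{TZ}>-0.73$, and source 1 yields $c_{TY}>-0.51$. Inserting the limits
on $|g_{J}|$ into (\ref{eq-dipole}) gives $c_{TX}<2.7$ from source 1 and $c_{TZ}<9.6$ from
source 2. Lastly, (\ref{eq-cTT}) implies $c_{TT}\geq-\frac{3}{4}\ell$, while (\ref{eq-five})
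implies
\begin{equation}
\tfrac{4}{3}c_{TT}=C_{2}+0.424\,c_{TX}-1.954\,c_{TY}-\tfrac{1}{6}c_{Q}<13.0.
\end{equation}

Analysis III, our main result, uses both premises and lets all nine coefficients vary.
The four cosmic-ray directions form a roughly regular tetrahedron, so solving
(\ref{eq-h}) produces no large factors:
\begin{equation}
\label{eq-inverse}
\begin{pmatrix}g_{T}\\g_{X}\\g_{Y}\\g_{Z}\end{pmatrix}=
\left(\begin{array}{rrrr}
0.300&0.257&0.270&0.173\\
0.337&-0.009&0.469&-0.797\\
0.615&-0.450&-0.245&0.080\\
-0.173&-0.595&0.547&0.221
\end{array}\right)
\begin{pmatrix}h_{7}\\h_{8}\\h_{9}\\h_{10}\end{pmatrix}.
\end{equation}
Here $(a_{7},\ldots,a_{10})=(1.98,1.61,2.13,3.16)$. Write $h_{i}=\sqrt{a_{i}}\,b_{i}$, so
that $|b_{i}|\leq1$. Then $g_{\mu}=\sum_{i}r_{\mu i}b_{i}$, with
\begin{equation}
\begin{aligned}
r_{T}&=(0.422,\ 0.326,\ 0.394,\ 0.308),\\
r_{X}&=(0.474,\ -0.011,\ 0.684,\ -1.417),\\
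r_{Y}&=(0.865,\ -0.571,\ -0.358,\ 0.142),\\
r_{Z}&=(-0.243,\ -0.755,\ 0.798,\ 0.393).
\end{aligned}
\end{equation}

Let $\|r\|=\sum_{i}|r_{i}|$. The length of any linear combination of the $g_{\mu}$ is at
most the norm of the same combination of the $r_{\mu}$. Since
$\pm4\,g\cdot g'\leq|g\pm g'|^{2}$ for any two vectors, (\ref{eq-gram}) gives
\begin{equation}
\pm c_{TJ}\leq\tfrac{1}{8}\|2r_{T}\pm r_{J}\|^{2},\qquad
\pm c_{JK}\leq\tfrac{1}{4}\|r_{J}\pm r_{K}\|^{2}\quad(J\neq K).
\end{equation}
The norms that enter are
\begin{equation}
\begin{array}{c|cccccc}
&TX&TY&TZ&XY&XZ&YZ\\
\hline
+&4.23&2.98&3.30&3.52&3.50&2.92\\
-&3.17&2.86&2.73&3.55&3.39&2.70
\end{array}
\end{equation}

For the diagonal components, we have $\|r_{X}\|=2.59$, $\|r_{Y}\|=1.94$, and
$\|r_{Z}\|=2.19$. By (\ref{eq-cQ}), $-3.8<c_{-}<6.8$ and $c_{Q}>-9.7$. The two remaining
upper bounds follow from $|b_{i}\cdot b_{j}|\leq1$:
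\begin{align}
c_{Q}&\leq\sum_{i,j}|r_{Xi}r_{Xj}+r_{Yi}r_{Yj}|=3.92+4.69<8.7,\\
4c_{TT}+3\ell&\leq\sum_{i,j}\Big|3r_{Ti}r_{Tj}+\sum_{J}r_{Ji}r_{Jj}\Big|=6.95+2.20.
\end{align}
In each line, the first number collects the terms with $i=j$ and the second those with
$i\neq j$. As before, $c_{TT}\geq-\frac{3}{4}\ell$. This completes
table~\ref{table-bounds}.

\begin{table}
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
& Previous & I: Lines & II: With & III: With orbits \\
$c^{\nu\mu}$ & \cite{altschul21} & of sight & orbits & and nuclei \\
\hline
$c_{TT}$ & $(-1100,\,700)$ & $(-28,\,14)$ & $(-1.0,\,9.8)$ & $(-1.0,\,1.4)$ \\
$c_{TX}$ & $(-7000,\,600)$ & $(-60,\,22)$ & $(-1.1,\,2.7)$ & $(-1.3,\,2.3)$ \\
$c_{TY}$ & $(-1100,\,200)$ & $(-10,\,3.7)$ & $(-0.51,\,0.80)$ & $(-1.1,\,1.2)$ \\
$c_{TZ}$ & $(-500,\,4000)$ & $(-36,\,33)$ & $(-0.73,\,9.6)$ & $(-1.0,\,1.4)$ \\
$c_{Q}$ & $(-3000,\,3000)$ & $(-80,\,190)$ & $(-51,\,6.0)$ & $(-9.7,\,8.7)$ \\
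\hline
$c_{-}$ & - & - & - & $(-3.8,\,6.8)$ \\
$c_{XY}$ & - & - & - & $(-3.2,\,3.2)$ \\
$c_{XZ}$ & - & - & - & $(-2.9,\,3.1)$ \\
$c_{YZ}$ & - & - & - & $(-1.9,\,2.2)$ \\
\hline
\end{tabular}
\caption{\label{table-bounds}
Coupled bounds in units of $10^{-19}$, rounded outward. All the coefficients in a column
vary together, except for those marked with a dash, which are set to zero.}
\end{center}
\end{table}

Analysis I improves each of the ten previous limits by a factor of at least 13.
Analysis III improves them by factors between about 160 and 5000, while freeing four more
coefficients and using no laboratory limit on $c^{\nu\mu}$. A few entries of analysis II
are tighter still. However, they approach the laboratory uncertainties in the components
that were set to zero, so they should be read as results within the five-parameter model.

Like the earlier bounds, these are threshold limits rather than confidence intervals. We
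have used the central values of the directions. The largest angular error, about
$6^{\circ}$ for the Fly's Eye event, could shift the last column by roughly 20\%. The
dependence on the energies is simple. If every input limit is relaxed by at most a
factor $\lambda$, the allowed region grows by at most the same factor. Thus a reader who
accepts the orbit premise only up to 0.5 PeV, where Crab electrons make twenty turns per
cooling time, need only multiply the last two columns by four. The same factor would also
allow primaries twice as heavy as iron.

\section{Conclusion}
\label{sec-concl}

Electron orbits bound $C(\hat{n})$ from below in every direction, and cosmic-ray nuclei
bound it from above in directions that $\gamma$-ray sources do not reach. Under the two
stated premises, they constrain all nine components of $c^{\nu\mu}$ at once, at the level
of $1\times10^{-18}$ or better. For the five components studied in~\cite{altschul21}, the
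weakest limit is about $5\times10^{-18}$ without the nuclear premise, and
$2\times10^{-17}$ without either premise.

Two kinds of existing result remain stronger. Trapped ions give better limits on $c_{-}$,
$c_{XY}$, $c_{XZ}$, and $c_{YZ}$~\cite{sanner,dreissen}. Purely isotropic models are also
better constrained. For instance, air shower simulations limit an isotropic excess of the
fermion speed over the photon speed to lie between $-6\times10^{-21}$ and
$3\times10^{-20}$~\cite{duenkel}. Neither kind of result provides comparable coupled bounds
on $c_{TT}$, $c_{TJ}$, and $c_{Q}$.

The largest contribution to three of the four $a_{i}$ in analysis III is $\ell$, for which
we took an electron energy of only 1 PeV. The spectra of both nebulae point to electrons
of 2 PeV or more~\cite{crab,aquila}. Establishing the orbit premise at that energy would
roughly halve the bounds. Beyond that, progress depends on the masses of the cosmic rays,
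since (\ref{eq-CR}) would be sixteen times stronger for an event known to be nitrogen.
Mass estimates for individual air showers would thus directly sharpen these tests of the
electron sector.

\begin{thebibliography}{99}

\bibitem{sme} D. Colladay, V. A. Kosteleck\'{y}, Phys. Rev. D {\bf 55}, 6760 (1997);
{\bf 58}, 116002 (1998).
\bibitem{tables} V. A. Kosteleck\'{y}, N. Russell, Rev. Mod. Phys. {\bf 83}, 11 (2011);
2026 update, arXiv:0801.0287.
\bibitem{coleman} S. Coleman, S. L. Glashow, Phys. Lett. B {\bf 405}, 249 (1997);
Phys. Rev. D {\bf 59}, 116008 (1999).
\bibitem{stecker1} F. W. Stecker, S. L. Glashow, Astropart. Phys. {\bf 16}, 97 (2001).
\bibitem{jacobson} T. Jacobson, S. Liberati, D. Mattingly, Nature {\bf 424}, 1019 (2003).
\bibitem{altschul06} B. Altschul, Phys. Rev. Lett. {\bf 96}, 201101 (2006);
Phys. Rev. D {\bf 74}, 083003 (2006).
\bibitem{altschul21} B. Altschul, ``Improved Bounds on Lorentz Symmetry Violation From
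High-Energy Astrophysical Sources,'' Symmetry {\bf 13}, 688 (2021).
\bibitem{sanner} C. Sanner {\em et al.}, Nature {\bf 567}, 204 (2019).
\bibitem{dreissen} L. S. Dreissen {\em et al.}, Nat. Commun. {\bf 13}, 7314 (2022).
\bibitem{stecker2} F. W. Stecker, Astropart. Phys. {\bf 56}, 16 (2014).
\bibitem{li} C. Li, B.-Q. Ma, Phys. Lett. B {\bf 829}, 137034 (2022).
\bibitem{lhaasoliv} LHAASO Collaboration, arXiv:2611.14028.
\bibitem{duenkel} F. Duenkel, M. Niechciol, M. Risse, Phys. Rev. D {\bf 104}, 015010
(2021); {\bf 107}, 083004 (2023).
\bibitem{hohensee} M. A. Hohensee, R. Lehnert, D. F. Phillips, R. L. Walsworth,
Phys. Rev. D {\bf 80}, 036010 (2009).
\bibitem{altschul10} B. Altschul, Phys. Rev. D {\bf 82}, 016002 (2010).
\bibitem{gagnon} O. Gagnon, G. D. Moore, Phys. Rev. D {\bf 70}, 065002 (2004).
\bibitem{klinkhamer} F. R. Klinkhamer, M. Risse, Phys. Rev. D {\bf 77}, 016002 (2008);
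{\bf 77}, 117901 (2008).
\bibitem{crab} LHAASO Collaboration, Science {\bf 373}, 425 (2021).
\bibitem{aquila} LHAASO Collaboration, arXiv:2603.15537; reviewed in R.-Y. Liu,
arXiv:2611.20542.
\bibitem{schwinger} J. Schwinger, Phys. Rev. {\bf 82}, 664 (1951); C. Itzykson,
J.-B. Zuber, {\em Quantum Field Theory} (McGraw-Hill, 1980), sec. 4-3.
\bibitem{finsler} P. Finsler, Comment. Math. Helv. {\bf 9}, 188 (1937); I. P\'{o}lik,
T. Terlaky, SIAM Rev. {\bf 49}, 371 (2007).
\bibitem{cygnus} LHAASO Collaboration, arXiv:2512.16638.
\bibitem{peanut} LHAASO Collaboration, arXiv:2510.06786.
\bibitem{cta} LHAASO Collaboration, arXiv:2409.09499.
\bibitem{v4641} LHAASO Collaboration, arXiv:2410.08988.
\bibitem{ta} Telescope Array Collaboration, Science {\bf 382}, 903 (2023).
\bibitem{flyseye} D. J. Bird {\em et al.}, Astrophys. J. {\bf 441}, 144 (1995).
\bibitem{auger23} Pierre Auger Collaboration, Astrophys. J. Suppl. {\bf 264}, 50 (2023).
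\bibitem{auger15} Pierre Auger Collaboration, Astrophys. J. {\bf 804}, 15 (2015).
\bibitem{unger} M. Unger, G. R. Farrar, arXiv:2502.15876.
\bibitem{shi} Y. Shi, Y. Cui, L. Yang, arXiv:2606.06974.

\end{thebibliography}

\end{document}
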